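\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Salce's problem via a generic homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cox proved, relative to the consistency of Vop\v{e}nka's Principle, that Salce's Problem can have an affirmative answer: consistently, all cotorsion pairs of abelian groups are complete. We give a simpler proof of his theorem, in its full form for arbitrary rings. The proof uses no diamond principle, no singular compactness, and no induction on the cardinality of modules. The required filtration of a module is read off from a name for the lift of one generic homomorphism.
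\end{abstract}

\maketitle

\section{Introduction}\label{sec_Intro}

Let $R$ be a ring, and write $\Ext$ for $\Ext^1_R$. Each class $\mathcal{C}$ of $R$-modules has two orthogonal classes,
\[
{}^\perp\mathcal{C}=\{X : \Ext(X,C)=0 \text{ for all } C\in\mathcal{C}\}
\quad\text{and}\quad
\mathcal{C}^\perp=\{Y : \Ext(C,Y)=0 \text{ for all } C\in\mathcal{C}\}.
\]
Classes with $\mathcal{A}={}^\perp\mathcal{B}$ and $\mathcal{B}=\mathcal{A}^\perp$ form a \textbf{cotorsion pair}. Such a pair is \textbf{complete} if each module is the image of an epimorphism with domain in $\mathcal{A}$ and kernel in $\mathcal{B}$. As in \cite{GT}, it is \textbf{generated by a set} if $\mathcal{B}=\mathcal{S}^\perp$ for a set $\mathcal{S}$, and \textbf{cogenerated by a set} if $\mathcal{A}={}^\perp\mathcal{S}$ for a set $\mathcal{S}$.

Salce~\cite{Salce} asked if all cotorsion pairs of abelian groups are complete. Eklof and Shelah~\cite{ES} showed that a negative answer is consistent with ZFC. Cox obtained the other half of the independence result from Vop\v{e}nka's Principle (VP), and his theorem is the one we reprove.

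\begin{theorem}[Cox {\cite[Theorem 1.1]{Cox}}]\label{thm_Main}
If ZFC + VP is consistent, then so is ZFC together with the following scheme. Let $R$ be any ring and $(\mathcal{A},\mathcal{B})$ any cotorsion pair of $R$-modules such that ${}^\perp B$ is closed under elementary submodules for each $B\in\mathcal{B}$. Then $(\mathcal{A},\mathcal{B})$ is cogenerated by a set, generated by a set, and complete.
\end{theorem}

\noindent Over a hereditary ring, such as $\mathbb{Z}$, we have $\Ext^2_R=0$, so each ${}^\perp B$ is closed under all submodules. The conclusion then applies to every cotorsion pair.

The proof in \cite{Cox} (see also \cite[Theorem 6.1]{CoxSurvey}) first forces GCH, and then forces $\Diamond_\lambda(S)$ for every stationary subset $S$ of every regular uncountable $\lambda$. Cogeneration by a set comes from a reflection theorem of \cite{CoxMD} about partially elementary submodels of the universe. Generation by a set is quoted from \v{S}aroch--Trlifaj~\cite{ST07} and Eklof--Trlifaj~\cite{ET00}. That is where most of the work lies: it is an induction on cardinality, with a diamond construction at regular cardinals and Shelah's Singular Compactness Theorem at singular ones.

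We use none of these results. Our proof has three ingredients. The first is the L\"owenheim--Skolem form of VP (Lemma~\ref{lem_LS}), which gives cogeneration in a few lines.

The second replaces the induction. Fix a module homomorphism $\pi\colon I\to C$, and say that $f\colon M\to C$ \textbf{lifts} if $f=\pi h$ for some homomorphism $h\colon M\to I$. Call $f$ a \textbf{$\kappa$-obstruction for $\pi$} if $f$ does not lift, although its restriction to every submodule of size $<\kappa$ does. Say that $\pi$ is \textbf{indestructibly $\kappa$-compact} if it has no $\kappa$-obstruction in any extension of the universe by a $<\kappa$-directed closed poset, the trivial extension included. This property passes from $\kappa$ to all larger cardinals.

\begin{theorem}\label{thm_Filtration}
Let $0\to B\to I\xrightarrow{\pi}C\to 0$ be an exact sequence of $R$-modules with $I$ injective, and let $\kappa>|R|+|I|+\aleph_0$ be regular. Suppose that $\pi$ is indestructibly $\kappa$-compact and that ${}^\perp B$ is closed under elementary submodules. Then every member of ${}^\perp B$ is filtered by members of ${}^\perp B$ of size at most $2^{2^\kappa}$. Consequently, the cotorsion pair $\big({}^\perp B,({}^\perp B)^\perp\big)$ is generated by a set.
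\end{theorem}

\noindent The idea is that a generic homomorphism $M\to C$ has to lift. By a chain condition, each value of the lift depends on only a bounded part of $M$, and closing off under this dependence yields the filtration. Modules of all sizes are treated at once.

The third ingredient is a model in which Theorem~\ref{thm_Filtration} always applies.

\begin{theorem}\label{thm_Model}
If ZFC + VP is consistent, then it remains so after adding the statement
\begin{equation}\label{eq_Star}
\text{every module homomorphism is indestructibly $\kappa$-compact for some $\kappa$.}\tag{$*$}
\end{equation}
\end{theorem}

\noindent The model comes from a single iteration, which creates obstructions whenever it can. As in \cite{Cox}, we rely on Brooke-Taylor's theorem~\cite{BT} that such iterations preserve VP, and on the Eklof--Trlifaj theorem~\cite{ET01} to pass from generation to completeness.

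Several of the ideas have precedents. Cohen forcing was used to make $\Ext$ nonzero by Mekler--Shelah~\cite{MS} and by Bergfalk, Lambie-Hanson and \v{S}aroch~\cite{BLS}. Trading a diamond induction for a generic object and a large cardinal is familiar from the normal Moore space problem~\cite{DTW}. The proof of our chain condition is Tkachenko's argument for bounding the cellularity of topological groups (see \cite{Tk94,Tk11}). The iteration follows the ``trial by fire'' method of Apter--Hamkins~\cite{AH}, and uses the lottery sums of \cite{Ham}.

Section~\ref{sec_Prelims} collects background. Theorem~\ref{thm_Filtration} is proved in Section~\ref{sec_Filtration} and Theorem~\ref{thm_Main} in Section~\ref{sec_Main}. Section~\ref{sec_Open} contains a by-product and a question, and Appendix~\ref{app_Model} proves Theorem~\ref{thm_Model}.

\section{Preliminaries}\label{sec_Prelims}

We follow \cite{Jech} for set theory and \cite{GT} for modules. Classes are definable with parameters. The language of $R$-modules has a function symbol for each scalar, and $N\prec M$ means that $N$ is an elementary submodule of $M$. A poset is \textbf{$<\kappa$-directed closed} if each directed subset of size $<\kappa$ has a lower bound. Such a poset adds no new sequences of length $<\kappa$ of ground model sets.

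A module $M$ is \textbf{filtered} by members of a class if it is the union of a continuous increasing chain of submodules $M_\alpha$, with $M_0=0$ and every $M_{\alpha+1}/M_\alpha$ in the class. We need three classical results.

\begin{fact}\label{fact_Classical}
\leavevmode
\begin{enumerate}
\item\label{item_Eklof} (Eklof's Lemma, \cite[Lemma 6.2]{GT}) A module filtered by members of ${}^\perp Y$ belongs to ${}^\perp Y$.
\item\label{item_ET} (Eklof--Trlifaj \cite{ET01}) A cotorsion pair that is generated by a set is complete.
\item\label{item_ER} (Erd\H{o}s--Rado, \cite[Chapter 9]{Jech}) For infinite $\mu$, every coloring of the pairs from $(2^\mu)^+$ with at most $\mu$ colors has a homogeneous set of size $\mu^+$, and in particular a homogeneous triple.
\end{enumerate}
\end{fact}

VP is the scheme saying that, in any proper class of structures for one set-sized language, some member embeds elementarily into a different member. The next lemma is well known (cf.\ \cite{Bag}).

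\begin{lemma}\label{lem_LS}
Assume VP, and let $\mathcal{K}$ be an isomorphism-closed class of structures for a set-sized language. Then there is a cardinal $\kappa$ such that every member of $\mathcal{K}$ has an elementary substructure in $\mathcal{K}$ of size $<\kappa$.
\end{lemma}

\begin{proof}
We may take the language to be relational. Call a member of $\mathcal{K}$ \emph{minimal} if it has no elementary substructure in $\mathcal{K}$ of smaller cardinality. Every member of $\mathcal{K}$ has a minimal elementary substructure, so it is enough to bound the sizes of the minimal members.

For each such size $\lambda$, let $U_\lambda$ be the disjoint union of all minimal members with universe $\lambda$, expanded by the equivalence relation whose classes are the summands.\footnote{Taking all of them, rather than one, avoids Global Choice.} If the sizes are unbounded, VP gives an elementary embedding $U_\lambda\to U_{\lambda'}$ with $\lambda\ne\lambda'$. Relativizing quantifiers to an equivalence class shows that it embeds each summand elementarily into a summand. So $\lambda<\lambda'$, and a summand of $U_{\lambda'}$ fails to be minimal, a contradiction.
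\end{proof}

\begin{corollary}\label{cor_Compact}
Assume VP. Each module homomorphism $\pi\colon I\to C$ has no $\kappa$-obstruction once $\kappa$ is large enough.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem_LS} to the class of pairs $(M,f)$ such that $f\colon M\to C$ does not lift, viewing $(M,f)$ as the module $M$ with a predicate for $f^{-1}(c)$ for each $c\in C$.
\end{proof}

\section{Proof of Theorem \ref{thm_Filtration}}\label{sec_Filtration}

Assume the hypotheses of the theorem, and put $\nu=2^{2^\kappa}$. Since $I$ is injective, the long exact sequence for $\Ext$ shows that for every module $N$,
\begin{equation}\label{eq_Criterion}
N\in{}^\perp B\iff\text{every homomorphism $N\to C$ lifts.}
\end{equation}

Fix $M\in{}^\perp B$. Let $\mathbb{Q}$ be the poset of all homomorphisms $p\colon N\to C$ with $N\prec M$ and $|N|<\kappa$, where stronger conditions extend weaker ones. It is $<\kappa$-directed closed, because $\kappa$ is regular and a directed union of elementary submodules of $M$ is elementary.

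The domain of a condition $p$ lies in ${}^\perp B$, so $p$ lifts. Extending a lift to $M$ by injectivity of $I$, and composing with $\pi$, we see that
\begin{equation}\label{eq_Extends}
\text{every condition lifts, and extends to a homomorphism $M\to C$.}
\end{equation}
Moreover, each subset of $M$ of size $<\kappa$ is contained in an elementary submodule of size $<\kappa$. Hence the conditions whose domain includes a given such subset are dense, and two conditions are compatible whenever a single homomorphism $M\to C$ extends both.

\begin{lemma}\label{lem_cc}
Antichains of $\mathbb{Q}$ have size at most $\nu$.
\end{lemma}

\begin{proof}
Let $p_i$, for $i<\nu^+$, be conditions. Extend $p_i$ to a homomorphism $f_i\colon M\to C$, and fix a surjection $e_i\colon\kappa\to\dom p_i$. Give the pair $i<j$ the color $(f_j\circ e_i,\ f_i\circ e_j)$. There are at most $2^\kappa$ colors, so Fact~\ref{fact_Classical}\eqref{item_ER} gives a homogeneous triple $i<j<k$. Comparing the color of $\{i,k\}$ with those of $\{i,j\}$ and $\{j,k\}$, we get
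\[
f_j=f_k\ \text{ on }\dom p_i,\qquad f_i=f_j\ \text{ on }\dom p_k .
\]
Thus $f_i-f_j+f_k$ extends both $p_i$ and $p_k$, and these conditions are compatible.
\end{proof}

If $G\subseteq\mathbb{Q}$ is generic, then $g=\bigcup G$ is a homomorphism $M\to C$. Any submodule of $M$ of size $<\kappa$ in $V[G]$ belongs to $V$ and has size $<\kappa$ there, so it is contained in the domain of a member of $G$. By \eqref{eq_Extends}, the restriction of $g$ to it lifts. Since $\pi$ has no $\kappa$-obstruction in $V[G]$, the map $g$ itself lifts.

Fix a name $\dot h$ that is forced to be a lift of the generic homomorphism. For each $x\in M$, choose a maximal antichain $A_x$ of conditions that decide $\dot h(x)\in I$, and let
\[
s(x)=\bigcup_{p\in A_x}\dom p .
\]
Then $|s(x)|\le\nu$ by Lemma~\ref{lem_cc}. Call a set $X\subseteq M$ \textbf{closed} if $s(x)\subseteq X$ for all $x\in X$. Any union of closed sets is closed. We write $\langle X\rangle$ for the submodule generated by $X$.

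\begin{lemma}\label{lem_Quotient}
If $X$ is closed, then $M/\langle X\rangle\in{}^\perp B$.
\end{lemma}

\begin{proof}
We verify \eqref{eq_Criterion}. Let $\bar f\colon M/\langle X\rangle\to C$ be a homomorphism, and let $f\colon M\to C$ be its composite with the quotient map. The translation
\[
\tau(p)=p+(f\restriction\dom p)
\]
is an automorphism of $\mathbb{Q}$, and it fixes every condition whose domain is contained in $X$.

Let $G$ be generic and $g=\bigcup G$. Then $G'=\tau[G]$ is generic too, $V[G']=V[G]$, and $\bigcup G'=g+f$. Therefore
\[
h=\dot h^{G'}-\dot h^{G}
\]
is a lift of $f$ in $V[G]$. If $x\in X$, the member $p$ of $G\cap A_x$ has its domain inside $X$, so $p=\tau(p)\in G'$. As $p$ decides $\dot h(x)$, it follows that $h(x)=0$. So $h$ induces a lift of $\bar f$ in $V[G]$.

The restrictions of that lift to submodules of size $<\kappa$ belong to $V$, by the closure of $\mathbb{Q}$. Since $\pi$ has no $\kappa$-obstruction in $V$, the map $\bar f$ lifts in $V$.
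\end{proof}

To filter $M$, we build an increasing chain of closed sets $X_\alpha$ and put $M_\alpha=\langle X_\alpha\rangle$. Start with $X_0=\emptyset$, take unions at limits, and stop when $M_\alpha=M$.

Suppose $M_\alpha\neq M$, and let $q\colon M\to M/M_\alpha$ be the quotient map. Let $Y_0$ consist of one element outside $M_\alpha$. Given $Y_n$, the L\"owenheim--Skolem theorem provides a set $Y_{n+1}\subseteq M$ of size at most $\nu$ such that
\[
Y_n\cup\bigcup_{x\in Y_n}s(x)\subseteq Y_{n+1}\qquad\text{and}\qquad q[Y_{n+1}]\prec M/M_\alpha .
\]
Then $Y=\bigcup_{n<\omega}Y_n$ is closed, and we let $X_{\alpha+1}=X_\alpha\cup Y$. The factor $M_{\alpha+1}/M_\alpha=q[Y]$ is nonzero and has size at most $\nu$. It is an elementary submodule of $M/M_\alpha$, which lies in ${}^\perp B$ by Lemma~\ref{lem_Quotient}, so it lies in ${}^\perp B$ as well. The chain is strictly increasing, so it reaches $M$ and is the desired filtration.

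Finally, let $\mathcal{S}$ be a set of representatives for the members of ${}^\perp B$ of size at most $\nu$. By Eklof's Lemma, $\mathcal{S}^\perp=({}^\perp B)^\perp$. This proves Theorem~\ref{thm_Filtration}.

\section{Proof of Theorem \ref{thm_Main}}\label{sec_Main}

By Theorem~\ref{thm_Model}, it is enough to derive the conclusion from VP and \eqref{eq_Star}. Let $(\mathcal{A},\mathcal{B})$ be a cotorsion pair as in the statement.

Lemma~\ref{lem_LS}, applied to the class of $R$-modules outside $\mathcal{A}$, gives a set $\{N_j : j\in J\}$ of modules outside $\mathcal{A}$ such that every module outside $\mathcal{A}$ has an elementary submodule isomorphic to some $N_j$. Choose $B_j\in\mathcal{B}$ with $\Ext(N_j,B_j)\ne0$, and let $B=\prod_{j\in J}B_j$. Since $\Ext$ commutes with products in the second variable, $B\in\mathcal{B}$ and no $N_j$ lies in ${}^\perp B$. By hypothesis ${}^\perp B$ is closed under elementary submodules, so no module outside $\mathcal{A}$ lies in ${}^\perp B$. Hence $\mathcal{A}={}^\perp B$, and the pair is cogenerated by a set.

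Embed $B$ in an injective module $I$, and let $\pi\colon I\to I/B$ be the quotient map. By \eqref{eq_Star}, $\pi$ is indestructibly $\kappa$-compact for all sufficiently large $\kappa$. So $(\mathcal{A},\mathcal{B})$ is generated by a set by Theorem~\ref{thm_Filtration}, and is complete by Fact~\ref{fact_Classical}\eqref{item_ET}. \qed

\section{A variant and an open problem}\label{sec_Open}

Theorem~\ref{thm_Filtration} does not mention VP, and it also applies after Laver's preparation~\cite{Laver} of a single supercompact cardinal.

\begin{corollary}
Suppose $\kappa$ is strongly compact and remains so after all $<\kappa$-directed closed forcing. If $|R|,|B|<\kappa$ and ${}^\perp B$ is closed under elementary submodules, then $\big({}^\perp B,({}^\perp B)^\perp\big)$ is generated by a set.
\end{corollary}

\begin{proof}
As $\kappa$ is inaccessible, $B$ embeds in an injective $I$ of size $<\kappa$. We check that $\pi\colon I\to I/B$ is indestructibly $\kappa$-compact, using a standard ultrafilter argument (cf.\ \cite{ST20}). In a $<\kappa$-directed closed extension, suppose that $f\colon M\to I/B$ has a lift $h_a$ on $\langle a\rangle$ for each $a\in[M]^{<\kappa}$. Take a fine $\kappa$-complete ultrafilter on $[M]^{<\kappa}$, and let $h(x)$ be the value of $h_a(x)$ for almost all $a$. Then $h$ is a lift of $f$. Now apply Theorem~\ref{thm_Filtration}.
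\end{proof}

Both the proof in \cite{Cox} and ours pass to a forcing extension, though not the same one.

\begin{question}
Does VP alone imply that all cotorsion pairs of abelian groups are complete?
\end{question}

\appendix

\section{Consistency of Vop\v{e}nka's Principle with indestructible compactness}\label{app_Model}

We prove Theorem~\ref{thm_Model}. An \textbf{Easton iteration} takes direct limits at inaccessible stages and inverse limits at the other limit stages. We use two results about such iterations.

\begin{fact}\label{fact_Easton}
Let $\langle\mathbb{P}_\alpha,\dot{\mathbb{Q}}_\alpha:\alpha\in\mathrm{ORD}\rangle$ be a definable Easton iteration of set-sized posets, in which each $\dot{\mathbb{Q}}_\alpha$ is forced to be $<\alpha$-directed closed.
\begin{enumerate}
\item\label{item_BT} (Brooke-Taylor \cite[Theorem 25]{BT}) If VP holds, then the iteration forces ZFC + VP.
\item\label{item_Tail} (\cite[Proposition 7.12]{Cummings}) If $\alpha$ is regular and $\mathbb{P}_\alpha$ is $\alpha$-cc, then $\mathbb{P}_\alpha$ forces each later segment $\mathbb{P}_{[\alpha,\beta)}$ to be $<\alpha$-directed closed.
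\end{enumerate}
\end{fact}

Regard the ring, the domain and the codomain as part of a homomorphism. Let $\rho(\kappa)$ be the least set-theoretic rank of a $\pi$ that has a $\kappa$-obstruction, or $\infty$ if there is no such $\pi$. A \textbf{witness} for $\rho(\kappa)$ is a $\pi$ of that rank together with a $\kappa$-obstruction for it. Let $H_\beta$ be the collection of sets of hereditary size $<\beta$. If $\beta>\kappa$ is an uncountable cardinal and $\pi,f\in H_\beta$, then all the relevant submodules and maps lie in $H_\beta$, so
\begin{equation}\label{eq_Local}
\text{whether $f$ is a $\kappa$-obstruction for $\pi$ depends only on $H_\beta$.}
\end{equation}

Assume VP. We define an Easton iteration that makes $\rho(\alpha)$ as small as possible at each active stage $\alpha$, and is trivial at the other stages. Recursively, $\alpha$ is \textbf{active} if it is regular and uncountable, $\mathbb{P}_\alpha$ is $\alpha$-cc, and $\mathbb{P}_\alpha$ forces that for each active $\gamma<\alpha$ with $\rho(\gamma)<\infty$, some witness for $\rho(\gamma)$ lies in $H_\alpha$.

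At an active $\alpha$, work in the extension by $\mathbb{P}_\alpha$. Let $\xi_\alpha$ be the least ordinal such that some $<\alpha$-directed closed poset forces $\rho(\alpha)\le\xi_\alpha$. Let $\mathbb{Q}_\alpha$ be the lottery sum of all such posets of least rank, that is, their disjoint union with a new top element. This poset is again $<\alpha$-directed closed and forces $\rho(\alpha)\le\xi_\alpha$. It is definable from $\alpha$, so it has a canonical name. If there is no such ordinal, put $\xi_\alpha=\infty$ and let $\mathbb{Q}_\alpha$ be trivial.

There is a proper class of active stages. Otherwise the iteration would be trivial from some point on, and then every sufficiently large regular cardinal would be active.

Let $G$ be generic for the whole iteration, with initial segments $G_\alpha$. By Fact~\ref{fact_Easton}, $V[G]$ satisfies ZFC + VP, and each active $\beta$ is regular in $V[G]$ and satisfies
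\begin{equation}\label{eq_SameH}
H_\beta^{V[G]}=H_\beta^{V[G_\beta]} .
\end{equation}

\begin{lemma}\label{lem_Minimal}
If $\alpha$ is active, then in $V[G]$ no $<\alpha$-directed closed forcing can decrease $\rho(\alpha)$.
\end{lemma}

\begin{proof}
First, $\rho(\alpha)\le\xi_\alpha$ holds in $V[G]$. To see this, assume $\xi_\alpha<\infty$ and let $\beta$ be the next active stage. The inequality holds in $V[G_{\alpha+1}]=V[G_\beta]$, with a witness in $H_\beta$ because $\beta$ is active. It persists to $V[G]$ by \eqref{eq_Local} and \eqref{eq_SameH}.

Now suppose the lemma fails. Passing below a condition, we find in $V[G]$ a $<\alpha$-directed closed poset $\mathbb{Q}$, an ordinal $\xi<\xi_\alpha$, and names $\dot\pi,\dot f$, such that $\mathbb{Q}$ forces $\dot\pi$ to have rank $\xi$ and $\dot f$ to be an $\alpha$-obstruction for $\dot\pi$. Take an active $\beta>\alpha$ with $\mathbb{Q},\dot\pi,\dot f\in H_\beta^{V[G]}$. By \eqref{eq_SameH}, these objects lie in $V[G_\beta]$, and $\mathbb{Q}$ is $<\alpha$-directed closed there. Since $\mathbb{Q}\in H_\beta$, the $H_\beta$ of a $\mathbb{Q}$-extension is determined by the generic filter and the $H_\beta$ of the ground model. So by \eqref{eq_Local} and \eqref{eq_SameH}, $\mathbb{Q}$ also forces $\rho(\alpha)\le\xi$ over $V[G_\beta]$.

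Let $r\in\mathbb{P}_{[\alpha,\beta)}$ force over $V[G_\alpha]$ that a name $\dot{\mathbb{Q}}$ has these two properties. By Fact~\ref{fact_Easton}\eqref{item_Tail}, the part of $\mathbb{P}_{[\alpha,\beta)}$ below $r$, followed by $\dot{\mathbb{Q}}$, is a $<\alpha$-directed closed poset in $V[G_\alpha]$. It forces $\rho(\alpha)\le\xi$, contradicting the minimality of $\xi_\alpha$.
\end{proof}

To finish, work in $V[G]$ and let $\pi$ be a module homomorphism. The homomorphisms of rank at most $\rank(\pi)$ form a set, so Corollary~\ref{cor_Compact} gives an active $\alpha$ with $\rho(\alpha)>\rank(\pi)$. By Lemma~\ref{lem_Minimal}, this inequality holds in every $<\alpha$-directed closed extension. Hence $\pi$ is indestructibly $\alpha$-compact, and \eqref{eq_Star} holds in $V[G]$. \qed

\end{document}
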